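# One-Loop Corrections to Heavy-Flavor Dihadron Production in DIS at Small $x$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the next-to-leading order cross section for inclusive production of a massive quark–antiquark pair in Deep Inelastic Scattering (DIS) in the Color Glass Condensate. The result is exact in the quark mass and in $N_c$, and it is a full matrix in the photon polarization and in the two quark spins. Ultraviolet and soft divergences cancel, as does a divergent Coulomb phase, and the rapidity divergence gives JIMWLK evolution. At finite $N_c$ there is an additional finite diagram, in which the pair annihilates into a gluon after crossing the target. For vanishing mass, the mass logarithms form the perturbative fragmentation function and the remainder is the $\overline{\rm MS}$ cross section for light quarks.

## I. INTRODUCTION

Two-hadron correlations are among the main observables with which the Electron-Ion Collider will look for gluon saturation [1]. Charmed hadrons are well suited to this. The charm mass suppresses the large dipoles that perturbation theory cannot describe, yet it is comparable to the saturation scale of a heavy nucleus.

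For massless quarks the one-loop corrections to pair production in the Color Glass Condensate are known. Caucal, Salazar and Venugopalan obtained them for dijets at finite $N_c$ [2], and Taels et al. for photoproduction [3]. Bergabo and Jalilian-Marian treated dihadrons at large $N_c$, for longitudinal [4] and transverse [5] photons. Iancu and Mulian derived the real corrections from light-cone wave functions [6]. Caucal and Salazar treated dihadrons at finite $N_c$ and factorized the back-to-back limit [7].

Less is known for massive quarks. Beuf, Lappi and Paatelainen computed the one-loop photon wave functions and the total cross section [8–10]. Exclusive quarkonium production, where the pair is a color singlet at threshold, is known at one loop [11]. The tree amplitudes for a heavy pair and a gluon appear in [12]. To our knowledge, the differential cross section for an open heavy pair is available only at leading order (LO) [13]. The same is true of its spin density matrix [14], whose one-loop correction is named as a future direction in [15].

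Here we compute both at one loop, in general kinematics. The result is Eq. (26). We take the photon wave functions from [8–10]. The new ingredients are the virtual corrections involving the outgoing massive pair, for arbitrary momenta, spins and color, and the cancellation of the divergences among all terms. The process computed in [4] is the longitudinal, spin-summed case with $m\to0$ and $N_c\to\infty$.

We use the kinematic notation of [4]. The photon has momentum $l$, with $l^2=-Q^2$ and no transverse component. Its polarization is $\lambda=L$ or a transverse direction $\lambda=n\in\{1,2\}$. The quark has charge $e$ and pole mass $m$. The quark, antiquark and gluon have momenta $p,q,k$, plus-momentum fractions $z_1,z_2,z$ and positions $\mathbf x_1,\mathbf x_2,\mathbf x_3$. We set $\mathbf x_{ij}=\mathbf x_i-\mathbf x_j$ and $dy_i=dz_i/z_i$, and write

$$
\frac{d\sigma_{\lambda\lambda'}}{d^2\mathbf p\,d^2\mathbf q\,dy_1dy_2}=\frac{e^2z_1z_2}{2(2\pi)^5}\int d^8\mathbf x\;e^{i\mathbf p\cdot\mathbf x_{1'1}+i\mathbf q\cdot\mathbf x_{2'2}}\,\langle\Sigma_{\lambda\lambda'}\rangle .\tag{1}
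$$

The integral is over $\mathbf x_1,\mathbf x_2$ and their primed partners in the conjugate amplitude, and the brackets denote the target average. At LO,

$$
\Sigma^{\rm LO}_{\lambda\lambda'}=\delta(1-z_1-z_2)\,{\rm tr}\,\mathcal M\mathcal M'^\dagger,\qquad \mathcal M=\psi_\lambda(z_1,\mathbf x_{12})\,W,\qquad W=V_1V_2^\dagger-1 .\tag{2}
$$

Here $V_i$ is the fundamental Wilson line at $\mathbf x_i$. A primed amplitude has primed coordinates and polarization $\lambda'$. The trace is over color only, so $\Sigma_{\lambda\lambda'}$ is a $4\times4$ matrix in the light-cone helicities of the pair.

Let $\sigma_1,\sigma_2$ be Pauli matrices for the quark and antiquark, and let $\Omega=|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle$. Bold vectors are transverse, with $\tilde k^n=\varepsilon^{nn'}k^{n'}$ and $\mathbf a\times\mathbf b=\mathbf a\cdot\tilde{\mathbf b}$. Then

$$
\begin{aligned}
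\psi_\lambda(w,\mathbf r)&=\frac1{2\pi}N_\lambda(w,-i\nabla_{\mathbf r})K_0(Q_wr),\qquad Q_w^2=w(1-w)Q^2+m^2,\\
N_L&=2Qw(1-w)\,\Omega,\qquad N_n(w,\mathbf k)=\big[(2w-1)k^n+i\sigma_1^3\tilde k^n+im\sigma_1^n\big]\Omega .
\end{aligned}\tag{3}
$$

Dirac bilinears with transverse indices translate as

$$
\bar u(p)\gamma^+\gamma^{n_1}\cdots\gamma^{n_k}v(q)\;\to\;2\sqrt{p^+q^+}\,(-i\sigma_1^{n_1})\cdots(-i\sigma_1^{n_k})\,\Omega .\tag{4}
$$

The symbol $1\leftrightarrow2$ exchanges the fractions, momenta, positions and Pauli matrices of quark and antiquark in a colorless kernel. It leaves $\psi_\lambda$ invariant, because $\boldsymbol\sigma_2\Omega=\boldsymbol\sigma_1\Omega$ and $\sigma_2^3\Omega=-\sigma_1^3\Omega$.

## II. ONE-LOOP CORRECTIONS

We use light-cone perturbation theory with the two-component vertices of [16]. The Hamiltonian is $H=2l^+P^-$, and one-particle states are normalized to $\delta(z-z')\delta^2(\mathbf x-\mathbf x')$. As in [8–10], the regulators are a cutoff $z>z_0$ and conventional dimensional regularization in $2-2\epsilon$ transverse dimensions.

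The amplitude is (see [6,16])

$$
\mathcal A=\langle f,{\rm out}|\,(\hat S-1)\,|\gamma^*\rangle,\tag{5}
$$

where $\hat S$ attaches a Wilson line to each bare parton. The $-1$ accounts for a photon that splits after the target.

A three-parton final state gives the real diagrams, numbered 1–4 in [4]. For a two-parton final state, Eq. (5) has the following terms at order $\alpha_s$:

- the one-loop photon wave function (diagrams 11, 12, 14);
- the three-parton component of the outgoing state (diagrams 5–8);
- the normalization of the outgoing state (diagrams 9, 10);
- its second-order two-parton component, generated by gluon exchange (diagram 13) or by annihilation.

The one-gluon component of the outgoing state has no overlap with the colorless photon, so this list is complete.

**The vertex.** The color charges act as $T_1^aW=t^aW$ and $T_2^aW=-Wt^a$. Let fermion $i$, with fraction $w$ and momentum $\mathbf K$, emit a gluon with $z=\beta w$. Put $\xi=1-\beta$ and $\boldsymbol\kappa=\mathbf k-\beta\mathbf K$. The matrix element of $H$ is $\sqrt{4\alpha_s/z}\;T_i^a\boldsymbol\Gamma_i/(z\xi)$, and the free energy increases by $D/(z\xi)$, where

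$$
\boldsymbol\Gamma_i(\beta,\boldsymbol\kappa)=\Big(1-\frac\beta2\Big)\boldsymbol\kappa-\frac{i\beta}2\sigma_i^3\,\tilde{\boldsymbol\kappa}+\frac{i\beta^2}2m\,\boldsymbol\sigma_i,\qquad D=\boldsymbol\kappa^2+\beta^2m^2 .\tag{6}
$$

The vector index is the gluon polarization. Summing over it gives a multiple of the unit matrix,

$$
\boldsymbol\Gamma_i^\dagger\cdot\boldsymbol\Gamma_i=\tfrac12(1+\xi^2-\epsilon\beta^2)\,D-\xi\beta^2m^2 .\tag{7}
$$

The gluon cloud of an on-shell fermion, at separation $\mathbf s$, is $-\sqrt{4\alpha_s/z}\;T_i^a\mathbf C_i$ with

$$
\mathbf C_i(\beta,\mathbf s)=\frac1{2\pi}\boldsymbol\Gamma_i(\beta,-i\nabla_{\mathbf s})K_0(\beta ms).\tag{8}
$$

**The photon wave functions.** The three-parton component is $-\sqrt{4\alpha_s/z}\;t^a\mathbf F$, where $\mathbf F=\mathbf F_1-\mathbf F_2$ and $\mathbf F_2$ follows from $\mathbf F_1$ by $1\leftrightarrow2$. In our notation the result of [8,10] is

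$$
\mathbf F_1=\boldsymbol\Gamma_1(\beta,-i\nabla_{\mathbf s})N_\lambda(w,-i\nabla_{\mathbf r})\,G_1-\tfrac12\beta\xi\,\delta_{\lambda n}\,\boldsymbol\sigma_1\sigma_1^n\Omega\;G_0,\tag{9}
$$

$$
G_a(\mathbf s,\mathbf r)=\int\frac{d^2\boldsymbol\kappa\,d^2\mathbf K}{(2\pi)^4}\frac{e^{i\boldsymbol\kappa\cdot\mathbf s+i\mathbf K\cdot\mathbf r}}{(\mathbf K^2+Q_w^2)^a\,\big[D+\omega(\mathbf K^2+Q_w^2)\big]} .\tag{10}
$$

Here $w=z_1+z$, $\beta=z/w$ and $\omega=\beta\xi/z_2$. After differentiation one sets $\mathbf s=\mathbf x_{31}$ and $\mathbf r=\mathbf x_{12}+\beta\mathbf x_{31}$. The $G_0$ term is the instantaneous quark exchange. On this component, $\hat S-1$ replaces $t^a$ by

$$
W_3^a=V_1V_3^\dagger t^aV_3V_2^\dagger-t^a .
$$

The mass-renormalized two-parton component is [8–10]

$$
\psi_\lambda+\frac{\alpha_sC_F}{2\pi}\Big[-\tfrac12(\mathcal P_1+\mathcal P_2)\,\psi_\lambda+\phi_\lambda\Big],\tag{11}
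$$

$$
\mathcal P_i=\Big(2\ln\frac{z_i}{z_0}-\frac32\Big)L_\epsilon-\frac12,\qquad L_\epsilon=\frac1\epsilon+\ln\big(\pi e^{\gamma_E}\mu^2\mathbf x_{12}^2\big).\tag{12}
$$

The poles multiply the $(2-2\epsilon)$-dimensional $\psi_\lambda$. The function $\phi_\lambda(z_1,\mathbf x_{12})$ is finite and independent of $z_0$ and $\mu$. We give $\phi_L$ explicitly in Appendix B. For transverse photons, Eq. (4) and $\hat{\mathbf r}=\mathbf x_{12}/|\mathbf x_{12}|$ give

$$
\phi_n=\frac{i}{2\pi}\Big\{\big[(z_1-z_2)\hat r^n+i\sigma_1^3\varepsilon^{nn'}\hat r^{n'}\big]f^T_{\mathcal V}+\hat r^nf^T_{\mathcal N}+m\sigma_1^nf^T_{\mathcal{VMS}}-m\sigma_1^{n'}f_{\mathcal S}^{n'n}\Big\}\Omega .\tag{13}
$$

The three scalar functions $f^T$ are those of Eq. (17) in the arXiv version of [9], and $f_{\mathcal S}^{n'n}$ is the traceless tensor in its Eq. (11).

**Real emission.** Emission after the target multiplies the LO amplitude by $\sqrt{4\alpha_s/z}\;T_i^a\boldsymbol\Gamma_i/D$. The arguments are $\beta_i=z/(z_i+z)$ and $\boldsymbol\kappa=\xi_i(\mathbf k-z\mathbf p_i/z_i)$, where $p_1=p$ and $p_2=q$. We transform from $\mathbf k$ to $\mathbf x_3$ and add the emission before the target. The sum is $\sqrt{4\alpha_s/z}\;\boldsymbol{\mathcal R}^a$, with

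$$
\boldsymbol{\mathcal R}^a=\sum_{i=1,2}\frac{e^{i(z/z_i)\mathbf p_i\cdot\mathbf x_{3i}}}{\xi_i^2}\,\mathbf C_i\Big(\beta_i,\frac{\mathbf x_{3i}}{\xi_i}\Big)\psi_\lambda(w_i,\mathbf x_{12})\,T_i^aW-\mathbf F\,W_3^a ,\tag{14}
$$

where $w_1=z_1+z$ and $w_2=z_1$.

**Gluon crossing the target.** We write virtual terms as corrections $4\alpha_s\int_{z_0}^{z_i}(dz/z)\,\mathcal V_i$ to $\mathcal M$. In them fermion $i$ absorbs the gluon, so $\beta=z/z_i$.

Project the scattered three-parton state on the cloud (8), and use the center of plus momentum of the fermion and gluon as the new $\mathbf x_i$. This gives

$$
\mathcal V_i^{\rm cr}=\int d^2\mathbf s\;\mathbf C_i^\dagger(\beta,\mathbf s)\cdot\big[\mathbf F\,T_i^aW_3^a\big]_i .\tag{15}
$$

Inside $[\dots]_i$, fermion $i$ has fraction $z_i-z$ and position $\mathbf x_i-\beta\mathbf s$, and the gluon is at $\mathbf x_i+\xi\mathbf s$.

**Normalization.** Each outgoing fermion carries a factor $\sqrt{Z_i}$, where $1-Z_i$ is the squared norm of its cloud. Integrating Eq. (7) against $1/D^2$ gives

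$$
\begin{aligned}
1-Z_i&=\frac{\alpha_sC_F}{2\pi}\Big[\mathcal P_i+\int_{z_0}^{z_i}\frac{dz}z\,\ell(\beta,|\mathbf x_{12}|)\Big],\\
\ell(\beta,r)&=(1+\xi^2)\ln\frac{c_0^2}{\beta^2m^2r^2}-2\xi,\qquad c_0=2e^{-\gamma_E}.
\end{aligned}\tag{16}
$$

The dependence on $\mathbf x_{12}$ cancels between the two terms.

**Final-state exchange.** Define $\mathbf P=z_2\mathbf p-z_1\mathbf q$ and $M^2=(\mathbf P^2+m^2)/(z_1z_2)$. Suppose the quark absorbs the gluon, at relative momentum $\boldsymbol\kappa$. Before the exchange the pair has fractions $z_1'=z_1-z$ and $z_2'=z_2+z$, and relative momentum $\xi\mathbf P-\boldsymbol\kappa$. Its energy exceeds $M^2$ by $B/(z_1'z_2')$, where

$$
B(\boldsymbol\kappa)=(\boldsymbol\kappa-\xi\mathbf P)^2+m^2-z_1'z_2'M^2 .\tag{17}
$$

At the emission vertex $\beta_2=1-\xi_2=z/z_2'$, and the relative momentum is $\xi_2\boldsymbol\kappa'$ with $\boldsymbol\kappa'=\boldsymbol\kappa+z\mathbf P/(z_1z_2)$. The instantaneous and transverse gluons together give

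$$
H_{\rm ex}=\frac{4\alpha_s}{z^2}\,T_1\!\cdot\!T_2\Big[1-\frac{\boldsymbol\Gamma_1^\dagger(\beta,\boldsymbol\kappa)\cdot\boldsymbol\Gamma_2(\beta_2,\xi_2\boldsymbol\kappa')}{\xi_2D}\Big]\equiv-\frac{4\alpha_s\,T_1\!\cdot\!T_2}{z\,z_1'z_2'}\,\frac{\mathcal N(\boldsymbol\kappa)}{D}.\tag{18}
$$

Let $\beta_1=\beta$, $a_i=1-\beta_i/2$, $b_i=\beta_i\sigma_i^3/2$, $m_1=\beta_1^2m/2$ and $m_2=\beta_2^2m/(2\xi_2)$. Multiplying out the vertices,

$$
\begin{aligned}
\mathcal N=\frac{z_1'z_2'}z\Big[&(a_1a_2+b_1b_2)\,\boldsymbol\kappa\cdot\boldsymbol\kappa'-i(a_1b_2+a_2b_1)\,\boldsymbol\kappa\times\boldsymbol\kappa'-D+m_1m_2\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2\\
&+m_2\big(ia_1\boldsymbol\sigma_2\cdot\boldsymbol\kappa-b_1\boldsymbol\sigma_2\times\boldsymbol\kappa\big)-m_1\big(ia_2\boldsymbol\sigma_1\cdot\boldsymbol\kappa'+b_2\boldsymbol\sigma_1\times\boldsymbol\kappa'\big)\Big].
\end{aligned}\tag{19}
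$$

The outgoing state supplies the denominator $-z_1'z_2'/(B-i0)$. The gluon has transverse momentum $\boldsymbol\kappa+\beta\mathbf p$, which gives the phase $e^{i(\boldsymbol\kappa+\beta\mathbf p)\cdot\mathbf x_{12}}$. Hence

$$
\begin{aligned}
\mathcal V_1^{\rm ex}&=X_1\,\psi_\lambda(z_1-z,\mathbf x_{12})\,T_1\!\cdot\!T_2\,W,\qquad \mathcal V_2^{\rm ex}=X_2\,\psi_\lambda(z_1+z,\mathbf x_{12})\,T_1\!\cdot\!T_2\,W,\\
X_1&=e^{i\beta\mathbf p\cdot\mathbf x_{12}}\,\mathcal N(-i\nabla_{\mathbf r})\,I(\mathbf r)\big|_{\mathbf r=\mathbf x_{12}},
\end{aligned}\tag{20}
$$

and $X_2$ follows by $1\leftrightarrow2$. A Feynman parameter reduces the scalar integral to

$$
\begin{aligned}
I(\mathbf r)&=\int\frac{d^2\boldsymbol\kappa}{(2\pi)^2}\frac{e^{i\boldsymbol\kappa\cdot\mathbf r}}{D\,(B-i0)}=\frac1{4\pi}\int_0^1dt\;e^{it\xi\mathbf P\cdot\mathbf r}\,\frac{rK_1(r\Delta_t)}{\Delta_t},\\
\Delta_t^2&=(1-t)\beta^2m^2+tB(0)-t^2\xi^2\mathbf P^2-i0,\qquad {\rm Re}\,\Delta_t>0 .
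\end{aligned}\tag{21}
$$

**Annihilation.** A pair of any flavor $f$ can leave the target as a color octet, annihilate into a gluon, and produce the observed pair. Let this first pair have fraction $w$ and relative momentum $\mathbf K$. Write $\hat N_\nu$ for $N_\nu$ with $Q$ replaced by $M$.

The transverse gluon has vertices of the form $\sqrt{\alpha_s}\,t^aN_n/(z_1z_2)$ and denominator $1/M^2$. The instantaneous gluon gives $4\alpha_s\Omega\Omega^\dagger$, which is the $\nu=L$ term of the sum

$$
H_{\rm ann}=\frac{\alpha_s}{M^2}\;t^a\otimes t^a\sum_{\nu=L,1,2}\frac{\hat N_\nu(z_1,\mathbf P)}{z_1z_2}\,\frac{\hat N_\nu^{f\dagger}(w,\mathbf K)}{w(1-w)} .\tag{22}
$$

A superscript $f$ means $m\to m_f$. Including the two-parton denominator, the correction to $\mathcal M$ is

$$
\begin{aligned}
\mathcal M^{\rm ann}&=-\frac{\alpha_s\,t^a\,{\rm tr}(t^aW)}{\mathbf P^2+m^2}\sum_{\nu,f}\frac{e_f}e\,\hat N_\nu(z_1,\mathbf P)\int_0^1dw\;e^{i[(1-w)\mathbf p-w\mathbf q]\cdot\mathbf x_{12}}\;\chi^f_\nu\,\psi^f_\lambda(w,\mathbf x_{12}),\\
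\chi_\nu^f&=\int\frac{d^2\mathbf K}{(2\pi)^2}\frac{e^{-i\mathbf K\cdot\mathbf x_{12}}\,\hat N_\nu^{f\dagger}(w,\mathbf K)}{\mathbf K^2+m_f^2-w(1-w)M^2-i0}.
\end{aligned}\tag{23}
$$

Together with the external phases, the kernel is symmetric under $\mathbf x_1\leftrightarrow\mathbf x_2$, $w\to1-w$. Only ${\rm tr}\,t^a(W+W^\dagger)$ therefore contributes. This starts at two gluons from the target, as Furry's theorem requires.

The diagram is subleading in $N_c$ and lies beyond the accuracy of [4,5]. It also cancels among massless $u,d,s$ quarks, whose charges add to zero, but it survives once charm is included. The reverse transition, from a gluon to a photon, was computed by Benić and Fukushima [17].

## III. RESULTS

Removing the terms proportional to $\mathcal P_i$, which cancel in Sec. IV A, leaves the virtual integrand

$$
\begin{aligned}
\mathcal V(z)=\sum_{i=1,2}\theta(z_i-z)\bigg\{&\int d^2\mathbf s\,\Big(\mathbf C_i^\dagger(\beta,\mathbf s)\cdot\big[\mathbf F\,T_i^aW_3^a\big]_i-\frac{C_F(1+\xi^2)}{8\pi^2\mathbf s^2}\,\theta(|\mathbf x_{12}|-s)\,\mathcal M\Big)\\
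&-\frac{C_F}{16\pi}\,\ell(\beta,|\mathbf x_{12}|)\,\mathcal M+\mathcal V_i^{\rm ex}\bigg\}_{\beta=z/z_i}.
\end{aligned}\tag{24}
$$

In the real term, the integral over $\mathbf k$ puts the gluon at the same point in both amplitudes. We combine real and virtual gluons of equal $z$ into

$$
\mathcal I(z)=\delta(1-z_1-z_2)\,{\rm tr}\big[\mathcal V\mathcal M'^\dagger+\mathcal M\mathcal V'^\dagger\big]+\delta(1-z_1-z_2-z)\int d^2\mathbf x_3\,{\rm tr}\,\boldsymbol{\mathcal R}^a\cdot\boldsymbol{\mathcal R}'^{a\dagger}.\tag{25}
$$

The cross section through order $\alpha_s$ is Eq. (1) with

$$
\boxed{\begin{aligned}
\Sigma_{\lambda\lambda'}={}&\Sigma^{\rm LO}_{\lambda\lambda'}+\delta(1-z_1-z_2)\,{\rm tr}\big[\mathcal M^{(1)}\mathcal M'^\dagger+\mathcal M\,\mathcal M'^{(1)\dagger}\big]\\
&+\int_0^1\frac{dz}z\Big[4\alpha_s\,\mathcal I(z)-\theta(z_f-z)\,\mathcal H\,\Sigma^{\rm LO}_{\lambda\lambda'}\Big],\\
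\mathcal M^{(1)}={}&\frac{\alpha_sC_F}{2\pi}\,\phi_\lambda W+\mathcal M^{\rm ann}.
\end{aligned}}\tag{26}
$$

Here $\mathcal H$ is the JIMWLK operator of Eq. (38), and the target average is evolved to the factorization scale $z_f$. No regulator remains.

Equation (26) is a distribution in $z_1+z_2$. It is to be integrated over a bin or folded with fragmentation functions,

$$
\frac{d\sigma^{h_1h_2}}{d^2\mathbf p_h\,d^2\mathbf q_h\,dy_1dy_2}=\int\frac{dz_{h_1}dz_{h_2}}{z_{h_1}^2z_{h_2}^2}\,D_{h_1}(z_{h_1})D_{h_2}(z_{h_2})\,\frac{d\sigma}{d^2\mathbf p\,d^2\mathbf q\,dy_1dy_2}.\tag{27}
$$

In Eq. (27) the spins are summed, and $z_{h_i}$ rescales plus and transverse momenta. At finite $m$ the $D_{h_i}$ are the scale-independent nonperturbative functions of a fixed-flavor calculation.

The Fierz identity reduces every color trace to the operators $S_{ij}={\rm tr}\,V_iV_j^\dagger/N_c$ and $S_{ijkl}={\rm tr}\,V_iV_j^\dagger V_kV_l^\dagger/N_c$. With $\Xi=S_{122'1'}-S_{12}-S_{2'1'}+1$, the traces needed are ${\rm tr}\,WW'^\dagger=N_c\Xi$, the following five, and their conjugates:

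$$
\begin{aligned}
2\,{\rm tr}[t^aWt^aW'^\dagger]&=N_c^2(S_{12}-1)(S_{2'1'}-1)-\Xi,\\
2\,{\rm tr}[t^aW_3^aW'^\dagger]&=N_c^2(S_{13}S_{322'1'}-S_{13}S_{32}-S_{2'1'}+1)-\Xi,\\
2\,{\rm tr}[W_3^at^aW'^\dagger]&=N_c^2(S_{32}S_{132'1'}-S_{13}S_{32}-S_{2'1'}+1)-\Xi,\\
2\,{\rm tr}[W_3^aW_3'^{a\dagger}]&=N_c^2(S_{11'}S_{2'2}-S_{13}S_{32}-S_{2'3}S_{31'}+1)-\Xi,\\
2\,{\rm tr}[t^aW]\,{\rm tr}[t^aW'^\dagger]&=N_c(S_{122'1'}-S_{12}S_{2'1'}).
\end{aligned}\tag{28}
$$

Appendix A checks the new kernels against known results.

## IV. DIVERGENCES

It remains to derive Eq. (26) from the regulated amplitudes and to show that its $z$ integral converges. Four regions must be examined:

- ultraviolet (UV), where a virtual gluon approaches its emitter;
- soft, where $z\to0$ with $|\mathbf k|$ proportional to $z$;
- rapidity, where $z\to0$ at fixed $\mathbf k$;
- collinear, which is singular only for $m\to0$.

As in [2,4], limits are taken under the $d^8\mathbf x$ integral, for smooth Wilson-line correlators. We assume $\mathbf P\ne0$ and smear over $z_1+z_2$ with a smooth weight.

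### A. UV divergences

For $\mathbf s\to0$ in Eq. (15), the integral (10) is dominated by large $\boldsymbol\kappa$, so $\mathbf F_i\to\mathbf C_i\psi_\lambda$. At the same time $T_1^aW_3^a\to C_FW$ for $i=1$, and $T_2^aW_3^a\to-C_FW$ for $i=2$. The second sign is compensated by that of $\mathbf F_2$ in $\mathbf F$.

By Eq. (7), the leading singularity is then exactly the term subtracted in Eq. (24). The remainder is at most of order $|\ln s|/s$ and is integrable. Subtractions of this kind were used for the total cross section in [18].

We add the subtracted term back in $2-2\epsilon$ dimensions. By Eq. (C3) it equals

$$
4\alpha_sC_F\int_{z_0}^{z_i}\frac{dz}z\,\frac{1+\xi^2-\epsilon\beta^2}2\,\frac{L_\epsilon}{4\pi}\,\mathcal M=\frac{\alpha_sC_F}{2\pi}\,\mathcal P_i\,\mathcal M .\tag{29}
$$

The wave function (11) contributes $-\frac12$ of this, and by Eq. (16) so does $\sqrt{Z_i}$. Thus $\mathcal P_i$ cancels in the amplitude, for each polarization and spin state.

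The other terms are UV finite. The exchange integral is cut off by its phase. In the real term, the $1/|\mathbf x_{3i}|$ singularities of the two amplitudes lie at different points. In Eq. (23), $\chi\psi$ grows at most as $1/\mathbf x_{12}^2$, while ${\rm tr}(t^aW)$ vanishes at least linearly at $\mathbf x_{12}=0$.

### B. Soft divergences

Three parts of $\mathcal I(z)$ grow as $\ln z$: real emission after the target in both amplitudes, the normalization, and the exchange. We evaluate each up to $O(z\ln z)$.

Define $p_i\cdot p_j=m^2\cosh\eta_{ij}$, $\eta=\eta_{12}$, and

$$
\ln\Lambda_{ij}^2=\ln\frac{c_0^2z_iz_j}{z^2m^2}-\eta_{ij}\coth\eta_{ij},\tag{30}
$$

where $\eta_{ii}\coth\eta_{ii}=1$.

*Real emission.* At small $z$, $\boldsymbol\Gamma_i\to\boldsymbol\kappa_i=\mathbf k-z\mathbf p_i/z_i$ and $D\to D_i=\boldsymbol\kappa_i^2+z^2m^2/z_i^2$. We use

$$
2\boldsymbol\kappa_i\cdot\boldsymbol\kappa_j=D_i+D_j-\frac{2z^2\,p_i\cdot p_j}{z_iz_j},\qquad\int\frac{d^2\mathbf k}{(2\pi)^2}\frac{z^2}{D_iD_j}=\frac{z_iz_j\,\eta_{ij}}{4\pi m^2\sinh\eta_{ij}} .\tag{31}
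$$

In the second relation, a Feynman parameter $t$ turns the denominator into the square of the four-vector $tp_i/z_i+(1-t)p_j/z_j$. The contribution to $\mathcal I$, without its delta function, is therefore

$$
\frac1{4\pi}\sum_{ij}\ln\frac{\Lambda_{ij}^2}{\mathbf x_{ij'}^2}\;{\rm tr}\big[T_i^a\mathcal M\,(T_j^a\mathcal M')^\dagger\big].\tag{32}
$$

*Normalization.* Equation (16) gives $\ell\to2\ln(\Lambda_{ii}^2/\mathbf x_{12}^2)$.

*Exchange.* We expand Eqs. (17) and (19), using $2z_1z_2\,p\cdot q=\mathbf P^2+(z_1^2+z_2^2)m^2$:

$$
B(0)=-2zm^2\Big(\cosh\eta-\frac{z_2}{z_1}\Big)+O(z^2),\qquad\mathcal N=-\tfrac12B-z\,p\cdot q+O(z\kappa,z\kappa^2,z^2).\tag{33}
$$

All spin dependence lies in the remainder. By Eq. (21), $I=O(1/z)$ while its first two derivatives are $O(\ln z)$, so the remainder drops out. The term $-B/2$ gives $-K_0(\beta m|\mathbf x_{12}|)/4\pi$.

In the term $-z\,p\cdot q$ we set $t=z\tau$. Then

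$$
\Delta_t^2\to-z^2\mathbf P^2(\tau-\tau_+)(\tau-\tau_-)-i0,\qquad\tau_\pm=\frac{m^2}{\mathbf P^2}\Big(\frac{z_2}{z_1}-e^{\mp\eta}\Big).
$$

Since $\tau_+>0>\tau_-$, integration over $0<\tau<\infty$ gives

$$
zI\to\frac1{8\pi m^2\sinh\eta}\Big[\ln\frac{z_2-z_1e^{-\eta}}{z_1e^{\eta}-z_2}+i\pi\Big].\tag{34}
$$

This logarithm and its image under $1\leftrightarrow2$ add up to $-2\eta$. Therefore

$$
X_1+X_2\to-\frac1{4\pi}\ln\frac{\Lambda_{12}^2}{\mathbf x_{12}^2}-\frac i4\coth\eta .\tag{35}
$$

The angular dependence is $(\eta-i\pi)\coth\eta$, that of the timelike cusp anomalous dimension [19].

Normalization and exchange together contribute to $\mathcal V$ the amount

$$
-\frac1{8\pi}\sum_{ij}\ln\frac{\Lambda_{ij}^2}{\mathbf x_{12}^2}\;T_i\!\cdot\!T_j\,\mathcal M-\frac i4\coth\eta\;T_1\!\cdot\!T_2\,\mathcal M .\tag{36}
$$

The $T_i^a$ are Hermitian with respect to the color trace. The last term of Eq. (36), which is the Coulomb phase, therefore cancels between the two virtual terms of Eq. (25). For the same reason, each $\ln\Lambda_{ij}^2$ multiplies a single color trace, with total coefficient $\frac1{4\pi}-\frac1{8\pi}-\frac1{8\pi}=0$.

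This removes $\ln z$, along with the dependence of the soft factors on $m$ and $\eta$. It also allows us to replace all $\Lambda_{ij}$ by one arbitrary length $\Lambda$.

### C. Rapidity divergences

The remaining terms of $\mathcal I(z)$ contain $\mathbf F$. Let $\mathbf A_i=\mathbf x_{3i}/(2\pi\mathbf x_{3i}^2)$. At fixed $\mathbf x_3$ and $z\to0$,

$$
\mathbf C_i\to i\mathbf A_i,\qquad\mathbf F\to i(\mathbf A_1-\mathbf A_2)\,\psi_\lambda .
$$

This limit can be taken inside the $\mathbf x_3$ integral. By Eq. (C1), each $\mathbf F_i$ falls as $1/|\mathbf x_3|$ out to $|\mathbf x_3|\propto z^{-1/2}$, and exponentially beyond that. The parameters $\omega$ and $Q_w$ in $\mathbf F_1$ and $\mathbf F_2$ agree to relative order $z$, and their parent dipoles differ by $O(z|\mathbf x_3|)$. The instantaneous terms are $O(z)$.

The leading tails therefore cancel, and $\mathbf F=O(1/\mathbf x_3^2)$ uniformly in $z$. Since $\mathbf C_i=O(1/|\mathbf x_3|)$, the integrands are $O(|\mathbf x_3|^{-3})$. Splitting the integral at $|\mathbf x_3|\propto z^{-1/2}$ shows that the error is $O(\sqrt z)$, up to logarithms.

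Next we use Eq. (C2) to write the logarithms in Eqs. (32) and (36) as integrals over $|\mathbf x_3|<\Lambda$. The same identity lets us replace the UV subtraction $\sum_i\theta(|\mathbf x_{12}|-|\mathbf x_{3i}|)\mathbf A_i^2$ by $(\mathbf A_1-\mathbf A_2)^2$. Collecting terms and sending $\Lambda\to\infty$,

$$
\begin{aligned}
\mathcal I(0)&=\delta(1-z_1-z_2)\,\psi_\lambda\psi'^\dagger_{\lambda'}\int d^2\mathbf x_3\,{\rm tr}\Big[\boldsymbol{\mathcal J}^a\cdot\boldsymbol{\mathcal J}'^{a\dagger}-\tfrac12\mathcal KW'^\dagger-\tfrac12W\mathcal K'^\dagger\Big],\\
\boldsymbol{\mathcal J}^a&=\sum_i\mathbf A_i\,T_i^aW-(\mathbf A_1-\mathbf A_2)W_3^a,\\
\mathcal K&=\sum_{ij}\mathbf A_i\!\cdot\!\mathbf A_j\,T_i\!\cdot\!T_jW+C_F(\mathbf A_1-\mathbf A_2)^2W-2\sum_i\mathbf A_i\!\cdot\!(\mathbf A_1-\mathbf A_2)\,T_i^aW_3^a .
\end{aligned}\tag{37}
$$

The JIMWLK equation [20] is $\partial\langle O\rangle/\partial\ln z_f=\langle\mathcal HO\rangle$, with

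$$
\mathcal H=-2\alpha_s\int d^2\mathbf x_3\,d^2\mathbf x\,d^2\mathbf y\;\mathbf A_x\!\cdot\!\mathbf A_y\,\big[L_x^aL_y^a+R_x^aR_y^a-2U_3^{ab}L_x^aR_y^b\big].\tag{38}
$$

Here $U^{ab}t^b=V^\dagger t^aV$. The derivatives act locally, as $L^aV=t^aV$, $R^aV=Vt^a$, $L^aV^\dagger=-V^\dagger t^a$ and $R^aV^\dagger=-t^aV^\dagger$.

Apply the integrand of Eq. (38) to ${\rm tr}\,WW'^\dagger$. When both derivatives act on $W$, its three terms give the three terms of $\mathcal K$; the parts of $\mathcal K$ without Wilson lines sum to zero. When one derivative acts on each amplitude, they give $-2\boldsymbol{\mathcal J}^a\cdot\boldsymbol{\mathcal J}'^{a\dagger}$. Hence, up to logarithms in the error,

$$
4\alpha_s\,\mathcal I(z)=\mathcal H\,\Sigma^{\rm LO}_{\lambda\lambda'}+O(\sqrt z).\tag{39}
$$

Following [2], we subtract this limit for $z_0<z<z_f$. The subtracted amount is $\ln(z_f/z_0)\,\mathcal H\Sigma^{\rm LO}$, which evolves the LO target average from $z_0$ to $z_f$. By Eq. (39) the rest converges as $z_0\to0$. This establishes Eq. (26).

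### D. Collinear divergences

For $m>0$ there are none, because $D\ge\beta^2m^2$. We now sum over spins and let $m\to0$ at fixed $Q^2>0$.

The functions $\mathbf F$ and $\phi_\lambda$ tend to their massless forms [8–10]. The exchange term stays finite because $\mathcal N(0)=O(m)$. In the real interference terms the collinear poles are simple and hence integrable. Mass logarithms thus come only from $\ell$ in Eq. (24) and from the square of emission by one fermion after the target.

For the quark, Eq. (7) turns the $\mathbf x_3$ integral of that square into

$$
\frac{e^{i(z/z_1)\mathbf p\cdot\mathbf x_{1'1}}}{\xi^2}\int\frac{d^2\boldsymbol\kappa}{(2\pi)^2}\,e^{i\boldsymbol\kappa\cdot\mathbf x_{1'1}/\xi}\,\frac{\boldsymbol\Gamma_1^\dagger\cdot\boldsymbol\Gamma_1}{D^2}\;\to\;\frac{e^{i(z/z_1)\mathbf p\cdot\mathbf x_{1'1}}}{8\pi\xi^2}\,\ell\Big(\beta,\frac{|\mathbf x_{11'}|}\xi\Big).\tag{40}
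$$

The phase changes $\mathbf p$ to $\mathbf p/\xi$ in Eq. (1), and $|dz/z|=d\xi/[\xi(1-\xi)]$. The singular terms on the quark line are then

$$
\frac{\alpha_sC_F}{2\pi}\int\frac{d\xi}{1-\xi}\bigg[\frac{\ell(\beta,|\mathbf x_{11'}|/\xi)}{\xi^2}\,d\sigma^{\rm LO}\Big(\frac{z_1}\xi,\frac{\mathbf p}\xi\Big)-\frac{\ell(\beta,|\mathbf x_{12}|)+\ell(\beta,|\mathbf x_{1'2'}|)}2\,d\sigma^{\rm LO}(z_1,\mathbf p)\bigg],\tag{41}
$$

with $\ell$ inside the $d^8\mathbf x$ integral. We split $\ell$ at a scale $\mu$:

$$
\ell=(1+\xi^2)\Big[\ln\frac{\mu^2}{\beta^2m^2}-1\Big]+\bar\ell,\qquad\bar\ell(\beta,r)=(1+\xi^2)\ln\frac{c_0^2}{\mu^2r^2}+\beta^2 .\tag{42}
$$

The first part does not depend on coordinates. In Eq. (41) it produces a convolution of the form (27) with

$$
\frac{\alpha_sC_F}{2\pi}\bigg[\frac{1+\xi^2}{1-\xi}\Big(\ln\frac{\mu^2}{m^2}-2\ln(1-\xi)-1\Big)\bigg]_+ .\tag{43}
$$

This is the one-loop $\overline{\rm MS}$ heavy-quark fragmentation function of Mele and Nason [21], including its constant. Its $\mu$ dependence is DGLAP evolution. The antiquark line gives the same function.

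At $m=0$ in dimensional regularization, $\ell$ is replaced by $-(1+\xi^2-\epsilon\beta^2)\,[1/\epsilon+\ln(\pi e^{\gamma_E}\mu^2r^2)]$. Its $\overline{\rm MS}$ finite part is $\bar\ell$. The $\overline{\rm MS}$ cross section for a light quark and antiquark is therefore Eq. (26) with $m=0$ and with $\ell\to\bar\ell$ in Eqs. (24) and (40). This holds at finite $N_c$ and for all $\lambda,\lambda'$. For light hadrons one must still add the purely real channels in which the gluon fragments (see [6,7]).

To summarize, Eq. (26) is a finite one-loop cross section for a massive pair, with the full dependence on color, photon polarization and quark spin. It includes the photon interference terms that control azimuthal asymmetries about the lepton plane. It is a fixed-order, eikonal result, and we have not evaluated it numerically. Applications to nearly back-to-back pairs will need Sudakov resummation and a kinematic constraint on the evolution, as in the massless case [3,7]. Applications very near threshold will need Coulomb resummation.

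## APPENDIX A: CHECKS OF THE FINAL-STATE KERNELS

Acting on $\Omega$, Eq. (19) becomes

$$
\mathcal N\Omega=\Big[-h_1\big(B-B(0)\big)+h_2\boldsymbol\kappa^2-\frac{z_1'z_2'}z\beta^2m^2+\frac{\xi z^3m^2}{2z_1z_2}+f(\boldsymbol\kappa)\Big]\Omega,\tag{A1}
$$

$$
h_1=\frac{z_1z_2+z_1'z_2'}{4z_1z_2},\qquad h_2=\frac{z(z_1z_1'+z_2z_2')}{4z_1z_2},\qquad f(\boldsymbol\kappa)=\frac{imz\xi}{2z_1z_2}\,\boldsymbol\sigma_1\!\cdot\!\big[(z_1-z_2-z)\boldsymbol\kappa-\beta z_2'\mathbf P\big].
$$

We have omitted a term proportional to $\sigma_1^3\,\boldsymbol\kappa\times\mathbf P$. In these appendices it vanishes by the spin sum or by angular integration.

**Massless limit.** At $m=0$, $4\mathcal N/(DB)$ reproduces the three terms in the bracket of $d\sigma^L_{13(2)}$ in [4], whose loop momentum is $\boldsymbol\kappa+\beta\mathbf p$. The only difference is the pole prescription. That reference has opposite signs of $i\epsilon$ in the two orderings, whereas the outgoing state in Eq. (5) gives $B-i0$ in both.

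At $m=0$ one also has $\Omega^\dagger\boldsymbol\Gamma_i^\dagger(\mathbf a)\cdot\boldsymbol\Gamma_j(\mathbf b)\,\Omega=(1+\xi^2)\,\mathbf a\cdot\mathbf b$ for $i=j$, and $(\xi_1+\xi_2)\,\mathbf a\cdot\mathbf b$ for $i\ne j$. Equations (14) and (15) then reproduce the coefficients of $\sigma_{1\times1}$, $\sigma_{1\times2}$, $\sigma_{1\times3}$, $\sigma_{3\times3}$, $\sigma_5$ and $\sigma_7$ in [4].

**Form factors.** Replace the LO amplitude by the constant color singlet $\Omega$, which represents the current $\bar u\gamma^+v$. Exchange and normalization must then give

$$
\Big[F_D+\frac{F_P}{4z_1z_2}\Big(1-(z_1-z_2)\frac{i\boldsymbol\sigma_1\cdot\mathbf P}m\Big)\Big]\Omega ,\tag{A2}
$$

where $F_D$ and $F_P$ are the Dirac and Pauli form factors. Continue to $M^2=0$, where $\Delta_t=m(\beta+t\xi)$. The spin-flip term is

$$
-\frac{\alpha_sC_F}\pi\int_0^{z_1}\frac{dz}z\int_0^1dt\,\frac{f(t\xi\mathbf P)}{\Delta_t^2}=-\frac{\alpha_sC_F}{2\pi}\,\frac{i\boldsymbol\sigma_1\cdot\mathbf P}m\Big(\frac{z_1}{4z_2}-1\Big).
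$$

Adding its image under $1\leftrightarrow2$ gives Schwinger's value, $F_P(0)=\alpha_sC_F/2\pi$.

In the non-flip term the UV poles cancel. In units of $\alpha_sC_F/2\pi$ there remains

$$
\int_{z_0/z_1}^1d\beta\,\xi\Big[-\frac{\ln\beta+z_1(z_1-z_2)}{z_2}+\frac1\beta-\frac{2z_1}\beta\Big]+(1\leftrightarrow2)=\frac1{4z_1z_2}+2-(z_1-z_2)\ln\frac{z_1}{z_2}.
$$

Comparison with Eq. (A2) requires a covariant soft regulator. A small gluon mass $\zeta m$ replaces $1/\beta$ by $\beta/(\beta^2+\zeta^2)$, and $2z_1/\beta$ by $(2z_1/\zeta)\arctan(\zeta/\beta)$. This removes the last two terms on the right. What is left is the Pauli term of Eq. (A2), so $F_D(0)=1$.

**Threshold.** For small relative velocity $v$, $\mathcal N\to-zm^2$. In terms of relative three-momenta, the two orderings combine into

$$
-4\pi\alpha_sm\;T_1\!\cdot\!T_2\int\frac{d^3K}{(2\pi)^3}\frac1{(\vec K-\vec P)^2(\vec K^2-\vec P^2-i0)} .
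$$

The real part of the integral is $1/(16|\vec P|)$, and $v=2|\vec P|/m$. The cross section is thus multiplied by $1-\pi\alpha_sT_1\!\cdot\!T_2/v$. This is the first-order Sommerfeld factor, for both the singlet and the octet.

**Annihilation.** Applied to a constant octet source $\Omega$, Eq. (22) multiplies it by $(\alpha_s/\pi)\int_0^1dw\,w(1-w)\ln[m_f^2-w(1-w)M^2-i0]$ plus a constant. This is the quark-loop vacuum polarization with $T_F=1/2$.

## APPENDIX B: THE LONGITUDINAL WAVE FUNCTION

This function was first computed in [8]. We derive it in our conventions, so that the longitudinal cross section needs no outside input.

In momentum space $\psi_L=2Q\Omega/E$, where $E=Q^2+M^2$. The energy of the state is now $-Q^2$. The three- and two-parton denominators become

$$
\tilde D=\boldsymbol\kappa^2+\mu_1^2,\qquad\tilde B=(\boldsymbol\kappa-\xi\mathbf P)^2+\mu_2^2,\qquad\mu_1^2=\beta^2m^2+z\xi E,\qquad\mu_2^2=z_1'z_2'Q^2+m^2 .
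$$

The self-energy, subtracted on shell, and the exchange (18) give the correction

$$
-4\alpha_sC_F\int_{z_0}^{z_1}\frac{dz}z\,\mu^{2\epsilon}\!\int\frac{d^{2-2\epsilon}\boldsymbol\kappa}{(2\pi)^{2-2\epsilon}}\bigg[\frac{\boldsymbol\Gamma_1^\dagger\cdot\boldsymbol\Gamma_1}{D\tilde D}+\frac{\mathcal N-z_1'z_2'\xi E}{\tilde D\tilde B}\bigg]\psi_L+(1\leftrightarrow2).\tag{B1}
$$

Away from two dimensions, the $b_1b_2$ term of Eq. (19) gains a factor $1-2\epsilon$. By Eq. (A1) the second numerator is then $-h_1\tilde B+h_2\tilde D+h_0+f(\boldsymbol\kappa)+\frac12\epsilon z\xi\boldsymbol\kappa^2$, where

$$
h_0=h_1(\xi^2\mathbf P^2+\mu_2^2)-\Big(h_2+\frac{z_1'z_2'}z\Big)\mu_1^2+\frac{\xi z^3m^2}{2z_1z_2}.
$$

We refer the UV logarithms to $\mu_0^2=(\mathbf P^2+Q_{z_1}^2)^2/Q_{z_1}^2$. By Eq. (C4), the combination $1/\epsilon+\ln(4\pi e^{-\gamma_E}\mu^2/\mu_0^2)$ becomes $L_\epsilon$ in coordinate space. Since $2(h_1-h_2)=\xi(1+z)$, the pole terms are $(\alpha_sC_F/2\pi)\psi_L$ times

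$$
\int_{z_0}^{z_1}\frac{dz}z\Big\{\big[\xi(1+z)-1-\xi^2\big]L_\epsilon+\beta^2-z\xi\Big\}+(1\leftrightarrow2)=-\tfrac12(\mathcal P_1+\mathcal P_2),
$$

in agreement with Eq. (11). The finite part $\phi_L$ is the Fourier transform of

$$
\begin{aligned}
\int_0^{z_1}\frac{dz}z\bigg\{&(2h_1-1-\xi^2)\ln\frac{\mu_0^2}{\mu_1^2}-2h_2\ln\frac{\mu_0^2}{\mu_2^2}+\frac{2\beta^2m^2}{zE}\ln\frac{\mu_1^2}{\beta^2m^2}\\
&-2\int_0^1dt\,\frac{h_0+f(t\xi\mathbf P)}{(1-t)\mu_1^2+t\mu_2^2+t(1-t)\xi^2\mathbf P^2}\bigg\}\,\psi_L+(1\leftrightarrow2).
\end{aligned}\tag{B2}
$$

As $z\to0$, the first and last terms tend to $\mp\ln(\mu_0^2/\mu_1^2)$ and the other two vanish, so the integral converges. At $m=0$, $\mathbf P=0$ and $z_1=\frac12$, Eq. (B2) equals $(\frac52-\frac{\pi^2}6)\psi_L$, the known massless value [7,18].

## APPENDIX C: USEFUL RELATIONS

Schwinger parameters put Eq. (10) in the form used in [8–10]:

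$$
\begin{aligned}
G_1&=\frac1{(4\pi)^2}\int_0^\infty\frac{dt}t\,e^{-t\beta^2m^2-\mathbf s^2/4t}\int_{\omega t}^\infty\frac{du}u\,e^{-uQ_w^2-\mathbf r^2/4u},\\
G_0&=\frac{\bar QK_1(\bar QY)}{(2\pi)^2\,Y},\qquad\bar Q^2=Q_w^2+\frac{\beta^2m^2}\omega,\qquad Y^2=\mathbf r^2+\omega\mathbf s^2 .
\end{aligned}\tag{C1}
$$

We also use the following standard integrals, the first for large $\Lambda$:

$$
\int_{|\mathbf x_3|<\Lambda}d^2\mathbf x_3\;\mathbf A_i\cdot\mathbf A_j=\frac1{4\pi}\ln\frac{\Lambda^2}{\mathbf x_{ij}^2},\tag{C2}
$$

$$
\mu^{2\epsilon}\int_{s<|\mathbf x_{12}|}d^{2-2\epsilon}\mathbf s\;\bigg|\int\frac{d^{2-2\epsilon}\boldsymbol\kappa}{(2\pi)^{2-2\epsilon}}\frac{\boldsymbol\kappa\,e^{i\boldsymbol\kappa\cdot\mathbf s}}{\boldsymbol\kappa^2}\bigg|^2=\frac{L_\epsilon}{4\pi}+O(\epsilon),\tag{C3}
$$

$$
\int\frac{d^2\mathbf P}{(2\pi)^2}\frac{e^{i\mathbf P\cdot\mathbf r}}{\mathbf P^2+a^2}\,\ln\frac{(\mathbf P^2+a^2)^2}{a^2}=\frac{K_0(ar)}{2\pi}\,\ln\frac{c_0^2}{\mathbf r^2}.\tag{C4}
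$$
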